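\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tri}{\vartriangleleft}

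\begin{document}

\title[Connected Ramsey relations above the continuum]{Well-connected and highly connected Ramsey relations above the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it } \newline
{\it 2020 MSC}: 03E02, 03E35, 03E55\newline
{\it Key words and phrases.} well-connected, highly connected, Ramsey theory, threading, P-point, weakly compact.}

\begin{abstract}
The relation $\kappa\to_{hc}(\kappa)^2_\lambda$ implies $\kappa\to_{wc}(\kappa)^2_\lambda$, and it fails whenever $\kappa\leq 2^\lambda$. Bergfalk used the latter fact to separate the two relations at $\omega_2$. We compare them when $\kappa>2^\lambda$. We show in $\ZFC$ that $\kappa\to_{wc}(\kappa)^2_{2^\lambda}$ implies $\kappa\to_{hc}(\kappa)^2_\lambda$ for every regular $\kappa$ and infinite $\lambda$. We then show that the extra colors cannot be dispensed with: $\GCH$ is consistent with the conjunction of $\omega_2\to_{wc}(\omega_2)^2_\omega$ and $\omega_2\not\to_{hc}(\omega_2)^2_\omega$, and this theory is equiconsistent with a weakly compact cardinal. From a supercompact cardinal we obtain the same separation at any prescribed larger regular cardinal, such as $\aleph_{\omega+1}$.
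\end{abstract}
\maketitle

In \emph{Ramsey theory for monochromatically well-connected subsets} \cite{B}, Bergfalk introduced an arrow $\to_{wc}$ weakening the arrow $\to_{hc}$ of \cite{BHS}, and proved that the two can differ: Mitchell's collapse of a weakly compact cardinal forces $\omega_2\to_{wc}(\omega_2)^2_\omega$ and $\omega_2\not\to_{hc}(\omega_2)^2_\omega$. The negative relation holds there simply because $2^\omega=\omega_2$. The same is true under $\mathsf{PFA}$, from which Lambie-Hanson \cite{LH} derived the positive relation. Later work has produced positive relations under $\mathsf{CH}$. Komj\'ath and Shelah \cite{KS} obtained, consistently with $\GCH$, monochromatic subdivisions of the complete graph on $\omega_2$, and hence well-connected sets of size $\omega_2$. Hru\v{s}\'ak, Shelah and Zhang \cite{HSZ} proved $\omega_2\to_{hc}(\omega_2)^2_\omega$ consistent, and Li \cite{Li} showed that the L\'evy collapse of a weakly compact cardinal already forces it. These results leave open the possibility that the size of the continuum is the only thing distinguishing the two relations.

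Below we show that this is nearly true, but not true. On the one hand, at every regular cardinal the well-connected relation for $2^\lambda$ colors implies the highly connected relation for $\lambda$ colors. On the other hand, Bergfalk's separation can be achieved together with $\GCH$, from the same optimal hypothesis of a weakly compact cardinal. The method is not particular to $\omega_2$; given a supercompact cardinal, it applies to any larger regular cardinal, successors of singular cardinals included.

We identify a graph $g$ on an ordinal with its set of edges, and write $g[X]$ for the subgraph induced on $X$. The letter $\chi$ denotes a sufficiently large regular cardinal. Our reference for forcing is \cite{C}, where the reader will find the lifting of elementary embeddings and the absorption properties of the L\'evy collapse. We also use the standard fact that if $\kappa=\kappa^{<\kappa}$, then a $\kappa$-closed poset of size $\kappa$ in which every condition has $\kappa$ pairwise incompatible extensions is equivalent to $\Add(\kappa,1)$.

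The two relations in question are the following.

\begin{definition}[\cite{BHS}, \cite{B}]
A graph with $\kappa$ vertices is \emph{highly connected} if no set of fewer than $\kappa$ vertices disconnects it. The relation $\kappa\to_{hc}(\kappa)^2_\lambda$ asserts that every $c:[\kappa]^2\to\lambda$ is constant on the edges of some highly connected graph with $\kappa$ vertices.

Given $c:[\kappa]^2\to\lambda$, write $\alpha\tri_i\beta$ if $\alpha<\beta$ and some path with all its edges of color $i$, and with no vertex below $\alpha$, joins $\alpha$ to $\beta$. A set is \emph{well-connected in the color $i$} if it is a $\tri_i$-chain. The relation $\kappa\to_{wc}(\kappa)^2_\lambda$ asserts that every $c:[\kappa]^2\to\lambda$ admits a set of size $\kappa$ which is well-connected in some color.
\end{definition}

As observed in \cite{B}, each $\tri_i$ is a tree-ordering. Note that it is unchanged by forcing. We record the basic restrictions on the two arrows.

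\begin{proposition}[\cite{BHS}, \cite{B}]\label{basic}
Let $\kappa$ and $\lambda$ be infinite cardinals.
\begin{itemize}
\item If $\kappa\to_{hc}(\kappa)^2_\lambda$, then $\kappa>2^\lambda$ and $\kappa\to_{wc}(\kappa)^2_\lambda$.
\item If $\kappa\to_{wc}(\kappa)^2_\lambda$, then $\kappa>\lambda^+$.
\end{itemize}
\end{proposition}

Our first theorem reverses the implication between the arrows, at the cost of one exponential.

\begin{theorem}\label{zfc}
Let $\kappa$ be regular and let $\lambda$ be infinite. Then
$$\kappa\to_{wc}(\kappa)^2_{2^\lambda}\quad\text{implies}\quad\kappa\to_{hc}(\kappa)^2_\lambda.$$
\end{theorem}

The proof rests on three lemmas, which share the following setting. Let $\mu=2^\lambda$ and assume $\kappa\to_{wc}(\kappa)^2_\mu$, so that $\mu^+<\kappa$. Suppose toward a contradiction that $c:[\kappa]^2\to\lambda$ witnesses $\kappa\not\to_{hc}(\kappa)^2_\lambda$.

We decompose each color class along small separators. A \emph{node} is an element of ${}^{<\kappa^+}2$. For $i<\lambda$ define sets $A^i_t\subseteq\kappa$ by recursion on the node $t$, beginning with $A^i_\varnothing=\kappa$ and taking intersections at limits. If $A^i_t$ is bounded in $\kappa$, let $A^i_{t0}=A^i_{t1}=A^i_t$. Otherwise there is a bounded $Z\subseteq A^i_t$ and a partition of $A^i_t\setminus Z$ into nonempty sets $P_0,P_1$ with no edge of color $i$ between them; let $A^i_{te}=Z\cup P_e$ for $e<2$. Then:
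\begin{itemize}
\item[(a)] $A^i_t=A^i_{t0}\cup A^i_{t1}$, and no edge of color $i$ joins $A^i_{t0}\setminus A^i_{t1}$ to $A^i_{t1}\setminus A^i_{t0}$;
\item[(b)] if $s$ and $t$ are incomparable, then $A^i_s\cap A^i_t$ is bounded;
\item[(c)] if $A^i_t$ is unbounded, then $A^i_{t0}$ and $A^i_{t1}$ are proper subsets of it.
\end{itemize}
A set $C$ of pairs $(i,t)$ is a \emph{cover} of $Y\subseteq\kappa$ if $Y\setminus\bigcup_{(i,t)\in C}A^i_t$ is bounded. Call $M\prec H(\chi)$ \emph{suitable} if it has size $\mu$, includes $\mu+1$, is closed under $\lambda$-sequences, and contains $c$ and the map $(i,t)\mapsto A^i_t$. Since $\mu^\lambda=\mu$, every element of $H(\chi)$ lies in a suitable model.

\begin{lemma}\label{trace}
Let $M$ be a suitable model containing a set $Y\subseteq\kappa$ and an antichain $W$ of nodes. If $C\subseteq\lambda\times W$ is a cover of $Y$ of size at most $\lambda$, then so is $C\cap M$.
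\end{lemma}

\begin{proof}
Let $R=C\cap M$, an element of $M$. For each $Z\in M$ of size at most $\lambda$ we have $C\cap Z\subseteq R$. By elementarity, for every $Z\subseteq\lambda\times W$ of size at most $\lambda$ there is a cover $C'\subseteq\lambda\times W$ of $Y$, of size at most $\lambda$, with $C'\cap Z\subseteq R$. We may therefore choose such covers $C_\nu$ $(\nu<\lambda^+)$ whose pairwise intersections are included in $R$.

Let $\alpha\in Y$ be sufficiently large. Then each $C_\nu$ contains a pair $(i_\nu,t_\nu)$ with $\alpha\in A^{i_\nu}_{t_\nu}$, and by (b), $\alpha\notin A^i_s\cap A^i_t$ for distinct $(i,s),(i,t)\in\bigcup_\nu C_\nu$. Two indices $\nu$ share the same $i_\nu$, and hence the same $t_\nu$. This pair lies in $R$.
\end{proof}

For a downward closed set $T$ of nodes, let $\partial T$ be the antichain of minimal nodes outside of $T$. In the next two lemmas, fix a nonempty downward closed $T=\{s_\xi\mid\xi<\kappa\}$, repetitions being allowed, and let $T_\beta$ be the downward closure of $\{s_\xi\mid\xi<\beta\}$. For $t\notin T_\beta$ let $t^\beta$ be the initial segment of $t$ which lies in $\partial T_\beta$, and for a set $C$ of pairs let $C^\beta=\{(i,t^\beta)\mid(i,t)\in C\}$. If $C$ covers $Y$, then so does $C^\beta$.

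\begin{lemma}\label{compact}
Let $Y\subseteq\kappa$ and $J\subseteq\lambda$. Suppose that for each $\beta<\kappa$ some partial function from $J$ to $\partial T_\beta$ is a cover of $Y$. Then there is a partial function $U$ from $J$ to $\partial T$ such that $U^\beta$ is a cover of $Y$ for every $\beta<\kappa$.
\end{lemma}

\begin{proof}
Let $\FF_\beta$ be the set of partial functions from $J$ to $\partial T_\beta$ which cover $Y$. By Lemma \ref{trace} there is a set $E_\beta\subseteq\lambda\times\partial T_\beta$ of size at most $\mu$ such that $C\cap E_\beta\in\FF_\beta$ for every $C\in\FF_\beta$.

Suppose that $\mathrm{cf}(\beta)=\mu^+$. The meet of two distinct $s,t\in\partial T_\beta$ lies in $T_\epsilon$ for all large $\epsilon<\beta$, and then $s^\epsilon\neq t^\epsilon$. Hence $(i,t)\mapsto(i,t^\epsilon)$ is injective on $E_\beta$ for some $\epsilon<\beta$. By Fodor's Lemma, a single $\epsilon$ works for all $\beta$ in a stationary set $S$.

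Let $N$ be a suitable model containing $Y$, $J$, $\epsilon$ and $\langle T_\beta\mid\beta<\kappa\rangle$. Take $C\in\FF_{\sup(N\cap\kappa)}$ and let $R=C^\epsilon\cap N$. This is a partial function belonging to $N$. For $\beta\in N\cap[\epsilon,\kappa)$, the set $C'=C^\beta\cap N$ is in $\FF_\beta$ by Lemma \ref{trace}, and $(C')^\epsilon\subseteq R$. By elementarity, for every $\beta\in[\epsilon,\kappa)$ there is a $C'\in\FF_\beta$ with $(C')^\epsilon\subseteq R$. For $\beta\in S$ let
$$D_\beta=\{(i,t)\in E_\beta\mid(i,t^\epsilon)\in R\}.$$
This is a partial function by the choice of $\epsilon$, and it includes $C'\cap E_\beta$ for any $C'$ as above. Thus $D_\beta\in\FF_\beta$.

For $\beta<\beta'$ in $S$, the set $(D_{\beta'})^\beta\cap E_\beta$ belongs to $\FF_\beta$ and is included in $D_\beta$. Let $d(\beta,\beta')$ be its domain. As $S$ has order-type $\kappa$ and $d$ takes at most $2^\lambda$ values, some unbounded $X\subseteq S$ is well-connected for $d$ in a color $I\subseteq J$. Let $\beta<\beta'$ be in $X$, and consider a path witnessing this. Its first edge shows that $D_\beta{\restriction}I$ has domain $I$ and covers $Y$. Moreover $(D_\delta{\restriction}I)^\beta$ is the same for all vertices $\delta$ of the path, so $(D_{\beta'}{\restriction}I)^\beta=D_\beta{\restriction}I$. For $i\in I$ let $U(i)=\bigcup_{\beta\in X}D_\beta(i)$. This node lies in no $T_\beta$, while all of its proper initial segments lie in $T$. Hence $U$ is as desired.
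\end{proof}

\begin{lemma}\label{frontier}
There is a cover of $\kappa$ of size at most $\mu$ included in $\lambda\times\partial T$.
\end{lemma}

\begin{proof}
Let $M$ be a suitable model containing $\langle s_\xi\mid\xi<\kappa\rangle$. We show that $\lambda\times(M\cap\partial T)$ is a cover of $\kappa$. If not, fix $\gamma\in[\sup(M\cap\kappa),\kappa)$ lying in no $A^i_t$ with $t\in M\cap\partial T$. Note that $\gamma$ lies in no bounded subset of $\kappa$ belonging to $M$. Let
$$B_i=\{t\in M\cap T\mid\gamma\in A^i_t\}.$$
This is a nonempty chain, by (b). It has no largest element, by (a) and the choice of $\gamma$. Furthermore,
\begin{equation}\label{nbr}
\text{if }\alpha\in M\cap\kappa\text{ and }c(\alpha,\gamma)=i,\text{ then }\alpha\in A^i_t\text{ for all }t\in B_i.
\end{equation}
Otherwise the shortest $s\subseteq t$ with $\alpha\notin A^i_s$ is a node of successor length belonging to $B_i$, and the edge $\{\alpha,\gamma\}$ violates (a) at the predecessor of $s$.

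Call $i$ \emph{guessed} if $B_i$ has an upper bound in $M$, and in this case let $t_i\in M$ be a shortest one. The proper initial segments of $t_i$ which belong to $M$ are then exactly the elements of $B_i$. It follows that $t_i$ has limit length, that $t_i\in T\cup\partial T$, and that $\gamma\notin A^i_{t_i}$. By elementarity, (\ref{nbr}) holds for $t=t_i$ as well.

Let $J$ be the set of unguessed $i$ such that $c(\alpha,\gamma)=i$ for cofinally many $\alpha\in M\cap\kappa$. By the closure of $M$ we have $J\in M$, and there is an $\alpha_0\in M\cap\kappa$ such that no other unguessed color occurs as $c(\alpha,\gamma)$ for $\alpha\in M\cap[\alpha_0,\kappa)$. Let
$$Y=[\alpha_0,\kappa)\setminus\bigcup\{A^i_{t_i}\mid i\text{ is guessed}\}.$$
Then $Y\in M$ and $\gamma\in Y$, and $c(\alpha,\gamma)\in J$ for all $\alpha\in Y\cap M$.

We claim that $B_i\not\subseteq T_\beta$ whenever $i\in J$ and $\beta\in M\cap\kappa$. Fewer than $\kappa$ nodes $r$ have both $r0$ and $r1$ in $T_\beta$, since each such $r$ is the meet of two of the $s_\xi$ with $\xi<\beta$. So there is an $\alpha\in M\cap\kappa$ with $c(\alpha,\gamma)=i$ which avoids $A^i_{r0}\cap A^i_{r1}$ for all such $r$. Then $\{t\in T_\beta\mid\alpha\in A^i_t\}$ is a chain belonging to $M$. If $B_i\subseteq T_\beta$, then by (\ref{nbr}) the union of this chain is an upper bound for $B_i$, contrary to $i\in J$.

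Given $\beta\in M\cap\kappa$, choose $r_i\in B_i\setminus T_\beta$ for each $i\in J$. The function $i\mapsto r_i^\beta$ belongs to $M$, and covers $Y$ by (\ref{nbr}) and elementarity. By elementarity again, the hypothesis of Lemma \ref{compact} holds, and we may take the resulting $U$ in $M$. For each $\beta\in M\cap\kappa$ the cover $U^\beta$ is in $M$; as $\gamma\in Y$, we have $U(i)^\beta\in B_i$ for some $i$. A single $i\in J$ works for cofinally many such $\beta$. Any $t\in B_i$ lies in $T_\beta$ for one of these $\beta$; being comparable with $U(i)^\beta\notin T_\beta$, it is an initial segment of $U(i)$. Hence $i$ is guessed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Using Lemma \ref{frontier}, recursively choose covers $C_\nu$ $(\nu<\kappa^+)$ of $\kappa$, each of size at most $\mu$, so that no node of $C_\nu$ is an initial segment of, or equal to, a node of an earlier cover. We may assume that $A^i_t$ is unbounded whenever $(i,t)\in C_\nu$. By (c), after passing to a subsequence we may assume that for a single $\beta<\kappa$, the sets $A^i_t\setminus A^i_{t0}$ and $A^i_t\setminus A^i_{t1}$ meet $\beta$ for all these pairs $(i,t)$.

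Say that $\nu<\nu'$ \emph{clash} if there are $(i,t)\in C_\nu$ and $(i,t')\in C_{\nu'}$ with $t\subsetneq t'$. For fixed $(i,t')$ there are at most $|\beta|$ such $t$, since at each of them the decreasing sequence $\langle A^i_s\mid s\subseteq t'\rangle$ loses an element of $\beta$. Each node occurs in at most one cover, so each $\nu'$ clashes with fewer than $\kappa$ smaller indices. Fodor's Lemma, applied on the ordinals of cofinality $\kappa$, now yields a set $Q$ of $\lambda^+$ indices no two of which clash.

A sufficiently large $\alpha<\kappa$ lies in some $A^{i_\nu}_{t_\nu}$ with $(i_\nu,t_\nu)\in C_\nu$, for each $\nu\in Q$. By (b), it also avoids $A^i_s\cap A^i_t$ whenever $(i,s)$ and $(i,t)$ come from different covers indexed in $Q$. Thus $\nu\mapsto i_\nu$ is an injection of $Q$ into $\lambda$, which is absurd.
\end{proof}

\begin{corollary}
Let $\kappa$ be inaccessible, or the successor of an uncountable strong limit cardinal. Then $\kappa\to_{wc}(\kappa)^2_\lambda$ holds for all $\lambda$ with $\lambda^+<\kappa$ if and only if $\kappa\to_{hc}(\kappa)^2_\lambda$ holds for all such $\lambda$.\qed
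\end{corollary}

Under $\GCH$, then, the arrows interlace:
$$\kappa\to_{wc}(\kappa)^2_{\omega_1}\ \Longrightarrow\ \kappa\to_{hc}(\kappa)^2_\omega\ \Longrightarrow\ \kappa\to_{wc}(\kappa)^2_\omega.$$
Our main theorem is that the second implication does not reverse. In particular, $2^\lambda$ cannot be replaced by $\lambda$ in Theorem \ref{zfc}, even under the assumption that $\kappa>2^\lambda$.

\begin{theorem}\label{main}
Assume $\GCH$. Let $\theta\leq\kappa$ be regular cardinals such that either $\theta=\kappa$ is weakly compact or $\theta$ is supercompact. Then there is a forcing extension, preserving all cofinalities $\geq\theta$, in which $\theta=\omega_2$, $\GCH$ holds, and
$$\kappa\to_{wc}(\kappa)^2_\omega\quad\text{but}\quad\kappa\not\to_{hc}(\kappa)^2_\omega.$$
\end{theorem}

The outline of the argument goes back to Kunen \cite{K}. We add a witness to the negative relation by a forcing $\PP$, in such a way that $\PP$ followed by a threading forcing $\TT$ is equivalent to $\Add(\kappa,1)$. Well-connected sets exist after forcing with $\TT$, and the task is to find one beforehand; compare the treatment of narrow systems in \cite{LHn}. Our witness consists of $\omega$-sequences of graphs which cohere modulo an ultrafilter, in the manner of an ascent path \cite{D}.

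We begin with a form of Silver's splitting argument; a related lemma appears in \cite[Section 2]{Li}. Let $\kappa$ be regular and uncountable, fix $c:[\kappa]^2\to\omega$, and let $\dot e_n$ be a name for a $\tri_n$-chain, for each $n<\omega$. Two conditions \emph{split $n$} if there are $\tri_n$-incomparable $x\neq x'$ such that one condition forces $x\in\dot e_n$ and the other forces $x'\in\dot e_n$. A \emph{splitting system} for a nonempty $J\subseteq\omega$ consists of a surjection $h:\omega\to J$ and conditions $q^\sigma$ $(\sigma\in{}^{\leq\omega}2)$ such that $q^\tau$ extends $q^\sigma$ whenever $\sigma\subseteq\tau$, and $q^{\sigma0}$ and $q^{\sigma1}$ split $h(m)$ whenever $\sigma\in{}^m2$.

\begin{lemma}\label{split}
Given a splitting system for $J$, for every sufficiently large $\alpha<\kappa$ there is an $f\in{}^\omega2$ such that $q^f\Vdash\alpha\notin\bigcup_{n\in J}\dot e_n$.
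\end{lemma}

\begin{proof}
Let $\alpha$ exceed the countably many witnesses to splitting. Of two $\tri_n$-incomparable ordinals, at most one is $\tri_n$-below $\alpha$. So we may choose $f$ recursively so that each $q^{f\restriction(m+1)}$ forces into $\dot e_{h(m)}$ an ordinal which is $\tri_{h(m)}$-incomparable with $\alpha$.
\end{proof}

Let $(\dagger)_\kappa$ be the statement that for every $c:[\kappa]^2\to\omega$ there are $\tri_n$-chains $e_n$ $(n<\omega)$ whose union includes a final segment of $\kappa$. The next lemma is our only use of large cardinals.

\begin{lemma}\label{prep}
Under the hypotheses of Theorem \ref{main}, $\Col(\omega_1,{<}\theta)*\Add(\kappa,1)$ forces $(\dagger)_\kappa$.
\end{lemma}

\begin{proof}
Let $G*H$ be generic, let $\mathbb{A}=\Add(\kappa,1)^{V[G]}$, and let $\dot c$ be a nice name for a coloring $c:[\kappa]^2\to\omega$. Fix an elementary $j:M\to N$ between transitive models, with critical point $\theta$ and $j(\theta)>\kappa$, as follows. In the supercompact case, $M=V$ and ${}^\kappa N\subseteq N$. In the weakly compact case, $M$ is a model of $\ZFC^-$ of size $\kappa$ containing $V_\kappa$ and $\dot c$, and both models are closed under sequences of length less than $\kappa$.

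In $N[G]$ the poset $\mathbb{A}$ is countably closed and has size less than $j(\theta)$, so $\mathbb{R}=\Col(\omega_1,[\theta,j(\theta)))$ is equivalent to $\mathbb{A}\times\mathbb{R}$. After forcing with $\mathbb{R}$ over $V[G][H]$ we may therefore lift $j$ to $j:M[G]\to N[G']$ with $H\in N[G']$. Now regard $\dot c$ as an $\mathbb{A}$-name, and let $\delta=\sup j''\kappa<j(\kappa)$. The set $\bigcup j''H$ belongs to $N[G']$ and is a condition in $j(\mathbb{A})$. Extend it to a condition $a$ deciding $j(\dot c)(\xi,\delta)$ for all $\xi<\delta$, and let
$$e_n=\{\alpha<\kappa\mid a\Vdash j(\dot c)(j(\alpha),\delta)=n\}.$$
For $\alpha<\beta$ in $e_n$, some $b\in H$ decides whether there is a $\gamma>\beta$ with $\dot c(\alpha,\gamma)=\dot c(\beta,\gamma)=n$. Since $a$ extends $j(b)$, the decision is positive. Thus $e_n$ is a $\tri_n$-chain, and $\kappa=\bigcup_ne_n$.

Return to $V[G][H]$, and fix $\mathbb{R}$-names $\dot e_n$ for these chains. By countable closure there is a $q\in\mathbb{R}$ such that, for each $n$, either no two extensions of $q$ split $n$, or every extension of $q$ has two extensions which split $n$. Let $J$ be the set of $n$ of the second kind. For $n\notin J$, the ordinals which some extension of $q$ forces into $\dot e_n$ form a $\tri_n$-chain $e_n'$. If $J$ is empty, these chains exhaust $\kappa$. Otherwise countable closure provides a splitting system for $J$ among the extensions of $q$, and by Lemma \ref{split} every sufficiently large $\alpha$ lies in some $e'_n$.
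\end{proof}

We turn to the forcing $\PP$. Until the proof of Theorem \ref{main}, assume that $\kappa=\kappa^{<\kappa}>2^\omega$ and that $F$ is a nonprincipal P-point on $\omega$. We need the following characterization of P-points, due to Galvin and McKenzie (see \cite[Section 4.4]{BJ}). Suppose that in round $m<\omega$ of a game, player I plays $A_m\in F$ and player II answers with a finite $a_m\subseteq A_m$, and that II wins if $\bigcup_ma_m\in F$. Then I has no winning strategy.

The graphs from which the $i$th color class will be assembled carry the following structure.

\begin{definition}
Let $i<\omega$. An \emph{$i$-state} $v$ of height $\hgt(v)=\alpha<\kappa$ consists of a graph $g$ on $\alpha$, sets $\alpha=K^0\supseteq K^1\supseteq\dots\supseteq K^i$, families $\OO^j$ $(j<i)$, and a \emph{weight} $\ell:\alpha\to\{0,\dots,i+1\}$, such that:
\begin{itemize}
\item[(S1)] $\OO^j$ is a family of fewer than $\kappa$ subsets of $K^j$, and $K^{j+1}\in\OO^j$;
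\item[(S2)] for $j<i$, each edge of $g[K^j]$ is included in a member of $\OO^j$;
\item[(S3)] $\ell(y)\leq\ell(x)+1$ whenever $y<x$ are adjacent;
\item[(S4)] $\ell(x)\geq j+2$ whenever $j<i$ and $x\in K^j\setminus K^{j+1}$.
\end{itemize}
We attach the subscript $v$ to these objects as needed. For $n\leq i$, the \emph{truncation} $v|n$ consists of $\alpha$, $g$, and the $K^j$ and $\OO^j$ for $j<n$.

For $i$-states $v,w$ with $\alpha=\hgt(v)\leq\hgt(w)$, write $v\sqsubseteq_nw$ if $g_v=g_w[\alpha]$ and, for all $j<n$:
\begin{itemize}
\item[(E1)] $K^j_w\cap\alpha=K^j_v$;
\item[(E2)] $\OO^j_v\subseteq\OO^j_w$, and $B\cap\alpha\in\OO^j_v$ for all $B\in\OO^j_w$;
\item[(E3)] if $B,B'\in\OO^j_w$ have a common element $\geq\alpha$, then $B\cap\alpha=B'\cap\alpha$.
\end{itemize}
Say that $w$ \emph{extends} $v$, written $v\sqsubseteq w$, if $v\sqsubseteq_iw$, $K^i_w\cap\alpha=K^i_v$ and $\ell_v\subseteq\ell_w$. Two weights, or two $i$-states, are \emph{close} if the weights differ by at most $1$ on their common domain.
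\end{definition}

Informally, $\OO^j$ lists the sets to which a future component of $g[K^j]$ may be attached, and $K^{j+1}$ is the one which the state goes on to decompose further. The weight determines the neighbors of the next vertex.

The relation $\sqsubseteq_n$ depends only on truncations, and between states of equal height it says that $v|n=w|n$. Both $\sqsubseteq_n$ and $\sqsubseteq$ are transitive. To verify (E3) for $u\sqsubseteq_nv\sqsubseteq_nw$, note that if $B,B'\in\OO^j_w$ share an element $x\geq\hgt(u)$, then their intersections with $\hgt(v)$ are either equal or share $x$. We will use four simple constructions, each of which yields an $i$-state extending the state or states $v$, $v_\xi$ from which it starts. Here $\alpha=\hgt(v)$.

\begin{itemize}
\item \emph{Padding.} To pad $v$ to a given height, add isolated vertices of weight $i+1$, placing them in $K^0$ only.
\item \emph{Grafting.} If $1\leq n\leq i$ and $v\sqsubseteq_nw$, let $v\oplus_nw$ have truncation $w|n$, have the same $K^j$ and $\OO^j$ as $v$ for $j\geq n$, and have weight $\ell_v$ below $\alpha$ and $i+1$ elsewhere. Clause (S1) holds because $K^n_v\in\OO^{n-1}_v\subseteq\OO^{n-1}_w$.
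\item \emph{Successors.} Let $v^+$ be obtained by adding the vertex $\alpha$, with weight $0$, and joining it to all vertices of $v$ of weight at most $1$. Put $\alpha$ into every $K^j$, and adjoin the enlarged $K^{j+1}$ to $\OO^j$. Clause (S2) holds because, by (S4), the neighbors of $\alpha$ lie in $K^i$.
\item \emph{Limits.} Given a $\sqsubseteq$-increasing sequence $\langle v_\xi\rangle$ of limit length less than $\kappa$, take the union of each of the components, and then adjoin the resulting $K^{j+1}$ to $\OO^j$. Clause (E3) holds because any instance of it may be checked by intersecting with the height of a sufficiently late $v_\xi$.
\end{itemize}

Grafting lets $v$ follow $w$, but gives all new vertices the largest weight. The next lemma lets $v$ follow $w$ while remaining close to it, at the cost of two layers.

\begin{lemma}\label{follow}
Let $v\sqsubseteq_0w$ be close $i$-states, and let $\alpha=\hgt(v)$. Let $\ell_v*\ell_w$ be the function on $\hgt(w)$ which agrees with $\ell_v$ below $\alpha$, and whose value at $x\geq\alpha$ is the maximum of $\ell_w(x)$ and all numbers $\ell_v(y)-k$ such that a decreasing $g_w$-path with $k$ edges leads from $x$ to $y<\alpha$.
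\begin{enumerate}
\item The function $\ell_v*\ell_w$ satisfies \textup{(S3)} for $g_w$, is at least $\ell_w$ outside of $\alpha$, and equals $\ell_w$ if $\ell_v\subseteq\ell_w$. It is close to $\ell_z$ whenever $z\sqsubseteq_0w$ is close to both $v$ and $w$.
\item If $n+2\leq i$ and $v\sqsubseteq_{n+2}w$, then there is an $i$-state $u\sqsupseteq v$ with $u|n=w|n$ and $\ell_u=\ell_v*\ell_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\ell=\ell_v*\ell_w$. Clause (S3) follows by prefixing an edge to a decreasing path, and the next two assertions follow from the definition and (S3) for $w$. For the last, let $\alpha\leq x<\hgt(z)$. Then $\ell(x)\geq\ell_w(x)\geq\ell_z(x)-1$. In the other direction, $\ell_w(x)\leq\ell_z(x)+1$, and for $y$ and $k$ as in the definition, (S3) for $z$ gives
$$\ell_v(y)-k\leq\ell_z(y)+1-k\leq\ell_z(x)+1.$$

(2) Let $Z$ be the set of $x\in K^i_w\setminus\alpha$ all of whose neighbors below $\alpha$ lie in $K^i_v$. The truncation $u|n$ and the weight $\ell_u$ are prescribed. Complete the definition of $u$ by
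\begin{align*}
K^n_u&=K^n_w, & K^j_u&=K^j_v\cup Z\quad(n<j\leq i),\\
\OO^n_u&=\OO^n_w\cup\{K^{n+1}_u\}, & \OO^j_u&=\OO^j_v\cup\{K^{j+1}_u\}\quad(n<j<i).
\end{align*}
Clause (S1) is clear, and (S3) holds by (1). For $j>n$, an edge of $g_w[K^j_u]$ with an endpoint in $Z$ lies within $K^i_v\cup Z$, and this gives (S2).

Clause (S4) needs checking only for $x\geq\alpha$ outside of $Z$. Such an $x$ lies in $K^j_u\setminus K^{j+1}_u$ for some $j\leq n$. If $x\notin K^i_w$, then $\ell_u(x)\geq\ell_w(x)\geq j+2$, because $x\in K^j_w$. If $x\in K^i_w$, then $x$ has a neighbor $y\in\alpha\setminus K^i_v$. We show by induction that $y\in K^m_w$ for all $m\leq n+1$. If $y\in K^m_w$ and $m\leq n$, then some $B\in\OO^m_w$ contains $x$ and $y$, and (E3) for $B$ and $K^{m+1}_w$ gives $y\in K^{m+1}_w$. Thus $y\in K^{n+1}_v\setminus K^i_v$. Hence $\ell_v(y)\geq n+3$, and $\ell_u(x)\geq n+2$.

It remains to check (E2) and (E3) for $v$ and $u$ at $j\geq n$. At $j=n$, the set adjoined is a subset of $K^{n+1}_w\in\OO^n_w$ having the same intersection with $\alpha$, so both clauses are inherited from $w$. At $j>n$, only $K^{j+1}_u$ can have elements $\geq\alpha$, and its intersection with $\alpha$ is $K^{j+1}_v\in\OO^j_v$.
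\end{proof}

A \emph{profile} is a sequence $\bv=\langle v_i\mid i<\omega\rangle$ in which $v_i$ is an $i$-state and all the $v_i$ have the same height. Extension, padding, successors and limits of profiles are defined coordinatewise. Profiles $\bv,\bw$ with $\hgt(\bv)\leq\hgt(\bw)$ \emph{cohere} if for every $n<\omega$,
$$\{i\geq n\mid v_i\sqsubseteq_nw_i,\text{ and }v_i\text{ is close to }w_i\}\in F.$$
In this case $\bv$ also coheres with every extension of $\bw$.

Let $g$ be a graph on $\alpha$ and let $\beta\leq\alpha$ be a limit ordinal. A \emph{$\beta$-core} of $g$ is a cofinal $H\subseteq\beta$ such that for every $\gamma<\beta$, the graph $g[H\setminus\gamma]$ is connected and every element of $H$ has a neighbor in $H\setminus\gamma$. Given sets of limit ordinals $S_i$ $(i<\omega)$, call an $i$-state \emph{admissible} if its graph has no $\beta$-core with $\beta\in S_i$, and call a profile admissible if all its coordinates are. Padding preserves admissibility.

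\begin{definition}
A condition $p\in\PP$ consists of
\begin{itemize}
\item an ordinal $\gamma^p<\kappa$,
\item sets $S^p_i\subseteq\gamma^p+1$ $(i<\omega)$ of ordinals of cofinality $\omega_1$, and
\item a set $\VV^p$ of fewer than $\kappa$ pairwise coherent profiles of height at most $\gamma^p$, all admissible for the $S^p_i$. At least one must have height $\gamma^p$; those which do are the \emph{top profiles} of $p$.
\end{itemize}
We let $q\leq p$ if $\gamma^q\geq\gamma^p$, $\VV^q\supseteq\VV^p$, and $S^q_i\cap(\gamma^p+1)=S^p_i$ for all $i$. Given a generic $G\subseteq\PP$, let $S_i=\bigcup_{p\in G}S^p_i$, and let $\TT$ be $\bigcup_{p\in G}\VV^p$, ordered by extension.
\end{definition}

Since $\kappa^{<\kappa}=\kappa$, the poset $\PP$ has size $\kappa$.

\begin{lemma}\label{adjoin}
Let $p\in\PP$ and $\bv\in\VV^p$. Each of the following may be adjoined to $\VV^p$ to yield an extension of $p$:
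\begin{enumerate}
\item any admissible profile differing from $\bv$ in only finitely many coordinates;
\item any extension $\bw$ of $\bv$, if $\bv$ is a top profile and $\gamma^p$ is raised to $\hgt(\bw)$;
\item some extension of $\bv$ of height $\gamma^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate. For (3), fix a top profile $\bw$. If $v_i$ is close to $w_i$ and $v_i\sqsubseteq_{n+2}w_i$ for some $n\leq i-2$, let $u_i$ be given by Lemma \ref{follow}(2) for the largest such $n$. Otherwise let $u_i$ be $v_i$ padded to height $\gamma^p$. Then $\bu$ is an admissible extension of $\bv$. Let $\bz\in\VV^p$ and $n<\omega$. For $F$-almost all $i$ we have $v_i\sqsubseteq_{n+2}w_i$ and $z_i\sqsubseteq_nw_i$, and these three states are pairwise close. For such $i$ we have $u_i|n=w_i|n$, so $z_i\sqsubseteq_nu_i$, and $z_i$ is close to $u_i$ by Lemma \ref{follow}(1). Thus $\bz$ and $\bu$ cohere.
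\end{proof}

\begin{lemma}\label{closed}
The set $\DD$ of pairs $(p,\bv)$ such that $\bv$ is a top profile of $p$ is a dense, $\kappa$-closed subset of $\PP*\dot\TT$, and is equivalent to $\Add(\kappa,1)$. Moreover, $\PP$ forces each $S_i$ to be stationary.
\end{lemma}

\begin{proof}
Density follows from Lemma \ref{adjoin}(3). Consider a decreasing sequence $\langle(p_\xi,\bv^\xi)\rangle$ in $\DD$ of limit length less than $\kappa$. If the heights are eventually constant, then so are the $\bv^\xi$, and we take the union of the $p_\xi$. Otherwise let $\bv$ be the limit of the $\bv^\xi$, and let $\gamma$ be its height. Each member of $\VV^{p_\xi}$ coheres with $\bv^\xi$, and hence with $\bv$. So we obtain a lower bound by adjoining $\bv$ to the union of the $p_\xi$, leaving $\gamma$ out of every $S_i$.

Any element of $\DD$ has $\kappa$ pairwise incompatible extensions: pad its profile to a greater height $\beta$ of cofinality $\omega_1$, and make $\beta$ the next element of $S_0$. Hence $\DD$ is equivalent to $\Add(\kappa,1)$.

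Finally, fix $i$, and let $p$ force that $\dot C$ is a club in $\kappa$. Build a sequence as above below $p$, of length $\omega_1$, so that $p_{\xi+1}$ forces $\dot C$ to meet $[\gamma^{p_\xi},\gamma^{p_{\xi+1}})$. In forming the lower bound, replace the $i$th coordinate of the limit profile by an $i$-state without edges, and put $\gamma$ into $S_i$. The resulting condition of $\PP$ forces $\gamma\in\dot C\cap S_i$.
\end{proof}

Let $G\subseteq\PP$ be generic. By Lemma \ref{closed}, neither $\PP$ nor $\PP*\dot\TT$ adds sequences of ordinals of length less than $\kappa$. The closure of $\DD$ also shows that in $V[G]$, countably many dense open subsets of $\TT$ have dense intersection. By Lemma \ref{adjoin} and genericity, every element of $\TT$ has extensions in $\TT$ of arbitrarily large height, and $\TT$ is closed under admissible changes to finitely many coordinates.

\begin{lemma}\label{negative}
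$V[G]\vDash\kappa\not\to_{hc}(\kappa)^2_\omega$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $x<\kappa$ such that $\bv^+\in\TT$ for some profile $\bv$ of height $x$. By Lemma \ref{adjoin}(2), $X$ is unbounded. For $x\in X$ fix such a $\bv^+$, and let $g^x_i$ and $\ell^x_i$ be the graph and weight of its $i$th coordinate.

Let $x<y$ be in $X$. Since $\ell^x_i(x)=0$, coherence provides an $i$ with $g^x_i=g^y_i[x+1]$ and $\ell^y_i(x)\leq1$. Let $c(x,y)$ be the least such $i$. By the definition of successors, $\{x,y\}$ is then an edge of $g^y_i$.

Suppose that $(H,E)$ is a highly connected graph, with $H\in[X]^\kappa$, all of whose edges have color $i$. Any $x<y$ in $H$ are joined by an $E$-path in $H\setminus x$, and $g^z_i[x+1]$ is the same for all vertices $z$ of that path. So the graphs $g^x_i$ $(x\in H)$ are initial segments of a single graph $g$ on $\kappa$, and $E\subseteq g$. For every $\gamma<\kappa$ the graph $g[H\setminus\gamma]$ is connected, and every element of $H$ has a neighbor in $H\setminus\gamma$. Hence $H\cap\beta$ is a $\beta$-core of $g$ for club many $\beta$. Taking such a $\beta$ in $S_i$, and $x\in H\setminus\beta$, we contradict the admissibility of the profile chosen for $x$.
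\end{proof}

\begin{lemma}\label{positive}
If $\Add(\kappa,1)$ forces $(\dagger)_\kappa$ over $V$, then $V[G]\vDash\kappa\to_{wc}(\kappa)^2_\omega$.
\end{lemma}

\begin{proof}
Suppose that in $V[G]$ the coloring $c:[\kappa]^2\to\omega$ has no $\tri_n$-chain of size $\kappa$ for any $n$. By Lemma \ref{closed}, $\TT$ forces $(\dagger)_\kappa$. Fix $\TT$-names $\dot e_n$ for witnessing chains, which we take to be downward closed under $\tri_n$. Discarding the bounded chains, we find $\bv^*\in\TT$, $J\subseteq\omega$ and $\alpha_0<\kappa$ such that $\bv^*$ forces each $\dot e_n$ $(n\in J)$ to be unbounded, and forces $\kappa\setminus\alpha_0\subseteq\bigcup_{n\in J}\dot e_n$.

We will construct two splitting systems in $\TT$, both by the following \emph{fusion scheme}, which is carried out in $V$. Begin with some $(p_0,\bv^\varnothing)\in\DD$ such that $\bv^*\sqsubseteq\bv^\varnothing$ and $p_0$ forces the facts about $V[G]$ established up to that point. At each moment we hold a condition and a finite list of its top profiles. At the start of round $m$ these are $p_m$ and $\langle\bv^\sigma\mid\sigma\in{}^m2\rangle$. The round consists of one \emph{move} for each $\sigma\in{}^m2$. In this move we extend the condition, replace the entry indexed by $\sigma$ with two extensions, indexed by $\sigma0$ and $\sigma1$, which the new condition forces to split $h(m)$, and replace each other entry with an extension.

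The heights increase at each move, since a profile has no proper extension of its own height. For $f\in{}^\omega2$ let $\bv^f$ be the limit of the $\bv^{f\restriction m}$. It coheres with every member of every $\VV^{p_m}$. Suppose that the $\bv^f$ also cohere with each other. Then, as $2^\omega<\kappa$, adjoining them all to the union of the $p_m$ gives a condition, and this condition forces $\langle\bv^\sigma\mid\sigma\in{}^{\leq\omega}2\rangle$ to be a splitting system in $\TT$.

\smallskip
\textbf{Step 1: Discarding the chains which depend on weights.} Call two profiles \emph{twins} if they are equal in all but finitely many coordinates, and in the remaining coordinates are close and differ only in their weights. Any twin of a member of $\TT$ is in $\TT$.

Suppose that $\bz$ is a twin of some profile which $\bu$ extends. Let $\bz*\bu$ be obtained from $\bu$ by replacing each $\ell_{u_i}$ with $\ell_{z_i}*\ell_{u_i}$. By Lemma \ref{follow}(1), this is a profile which extends $\bz$ and is a twin of $\bu$. Suppose that $\bfy$ is also a twin of some profile which $\bu$ extends, and that $\bfy$ is close to $\bz$ in every coordinate. One application of Lemma \ref{follow}(1) shows that $\bz*\bu$ is close to $\bfy$ in every coordinate, and a second then shows that $\bz*\bu$ and $\bfy*\bu$ are twins.

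By extending $\bv^*$, we may assume that $J=J_0\cup J_1$, where
\begin{itemize}
\item for $n\in J_0$, no twins in $\TT$ extending $\bv^*$ split $n$, and
\item for $n\in J_1$, every extension of $\bv^*$ in $\TT$ has twin extensions in $\TT$ which split $n$.
\end{itemize}
If $J_1$ is nonempty, run the fusion scheme for a surjection $h:\omega\to J_1$, keeping the entries of the list pairwise twins. To make the move at an entry $\bv$, extend the condition so that it contains twins $\bw,\bw'\sqsupseteq\bv$, forces them to split $h(m)$, and has a top profile $\bu\sqsupseteq\bw$. Put $\bw$ and $\bw'$ in place of $\bv$; the entries are still pairwise close in every coordinate. Now replace each entry $\bz$ with $\bz*\bu$, adjoining these profiles to the condition by Lemma \ref{adjoin}(1).

The limits $\bv^f$ differ only in their weights and are close in every coordinate, so they cohere. By density, $V[G]$ contains a splitting system for $J_1$ among the extensions of $\bv^*$. Apply Lemma \ref{split}; since $2^\omega<\kappa$, a single $f$ works for unboundedly many $\alpha$, and we replace $\bv^*$ with $\bv^f$. Whether or not $J_1$ is empty, we now have an unbounded $X\subseteq\kappa$ in $V[G]$ such that
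\begin{equation}\label{cover}
\bv^*\Vdash X\subseteq\bigcup_{n\in J_0}\dot e_n.
\end{equation}

Let $n\in J_0$, and let $\bw,\bw'\in\TT$ be twins extending $\bv^*$. If $\bw\Vdash x\in\dot e_n$, then $\bw'\Vdash x\in\dot e_n$. Otherwise some $\bu\sqsupseteq\bw'$ forces $x\notin\dot e_n$ and $x'\in\dot e_n$ for some $x'>x$. As $\dot e_n$ is downward closed, $x$ and $x'$ are $\tri_n$-incomparable, and the twins $\bw*\bu$ and $\bu$ split $n$, contrary to $n\in J_0$.

Now observe that replacing $\ell$ with $\min(\ell+1,i+1)$ on a final segment of an $i$-state preserves (S3) and (S4). Doing this finitely many times, we obtain the following.
\begin{itemize}
\item[($*$)] Let $\bv^*\sqsubseteq\bv\sqsubseteq\bw$ be in $\TT$. Change the weight of $w_i$ to $i+1$ on $[\hgt(\bv),\hgt(\bw))$, for finitely many $i$. The result is an extension of $\bv$ in $\TT$ which forces the same ordinals into $\dot e_n$ as $\bw$ does, for every $n\in J_0$.
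\end{itemize}

\smallskip
\textbf{Step 2: Splitting with finitely many truncations kept comparable.} Let $n\in J_0$, let $\bv\in\TT$ extend $\bv^*$, and let $k$ be a finite partial function on $\omega$ with $1\leq k(i)\leq i$. We claim that there are extensions $\bw,\bw'$ of $\bv$ in $\TT$ which split $n$ and satisfy $w_i\sqsubseteq_{k(i)}w'_i$ for all $i\in\dom(k)$.

Working in $V[G]$, we construct extensions $\bw^\xi\in\TT$ of $\bv$ and ordinals $x_\xi\geq\xi$, for $\xi<\kappa$, such that $\bw^{\xi+1}\Vdash x_\xi\in\dot e_n$ and
$$w^\xi_i\sqsubseteq_{k(i)}w^\eta_i\quad\text{whenever }\xi<\eta\text{ and }i\in\dom(k).$$
This suffices: by our assumption on $c$, two of the $x_\xi$ are $\tri_n$-incomparable.

Let $\bw^0=\bv$. Let $\bw^{\xi+1}$ be any extension of $\bw^\xi$ in $\TT$, of greater height, which forces some $x_\xi\geq\xi$ into $\dot e_n$. For limit $\eta$ let $\beta_\eta=\sup_{\xi<\eta}\hgt(\bw^\xi)$. For $i\in\dom(k)$ define an $i$-state $t^\eta_i$ of height $\beta_\eta$ as follows.
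\begin{itemize}
\item Its graph, and its $K^j$ for $j<k(i)$, are the unions of those of the $w^\xi_i$ $(\xi<\eta)$.
\item For $j<k(i)$, its $\OO^j$ is the union of those of the $w^\xi_i$, with the new $K^{j+1}$ adjoined if $j+1<k(i)$.
\item For $j\geq k(i)$, its $K^j$ and $\OO^j$ are those of $v_i$.
\item Its weight is that of $v_i$ below $\hgt(\bv)$, and is $i+1$ elsewhere.
\end{itemize}
Just as for limits and grafts, $t^\eta_i$ is an $i$-state extending $v_i$, and $w^\xi_i\sqsubseteq_{k(i)}t^\eta_i$ for all $\xi<\eta$. The essential point is that, for $j<k(i)$, its $\OO^j$ has no member cofinal in $\beta_\eta$, except possibly $K^{j+1}$ when $j+1<k(i)$.

We check that $t=t^\eta_i$ is admissible. Since the $w^\xi_i$ are, it suffices to show that if $\mathrm{cf}(\beta_\eta)=\omega_1$, then $g_t$ has no $\beta_\eta$-core. Suppose that $H$ is one, and that $H\subseteq K^j_t$ for some $j<k(i)$, as is the case for $j=0$. For cofinally many limit $\zeta<\eta$, the set $H\cap\beta_\zeta$ is cofinal in $\beta_\zeta$. Fix such a $\zeta$, and note that $t^\zeta_i\sqsubseteq_{k(i)}t$.

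By (S2), each edge of $g_t[H]$ lies in a member of $\OO^j_t$. By (E3) and the connectedness of $g_t[H\setminus\beta_\zeta]$, all members of $\OO^j_t$ which meet $H\setminus\beta_\zeta$ have the same intersection $B$ with $\beta_\zeta$. Each element of $H\cap\beta_\zeta$ has a neighbor in $H\setminus\beta_\zeta$, so $H\cap\beta_\zeta\subseteq B$. By (E2), $B$ belongs to the $\OO^j$ of $t^\zeta_i$. As $B$ is cofinal in $\beta_\zeta$, it follows that $j+1<k(i)$ and $B=K^{j+1}_t\cap\beta_\zeta$. Letting $\zeta$ vary, we get $H\subseteq K^{j+1}_t$. The argument may thus be repeated indefinitely, which is absurd because $k(i)$ is finite.

Now take any extension of $\bv$ in $\TT$ of height at least $\beta_\eta$. For each $i\in\dom(k)$, replace its $i$th coordinate with $t^\eta_i$, padded to the same height. The result lies in $\TT$ and serves as $\bw^\eta$. This proves the claim.

\smallskip
\textbf{Step 3: Splitting the remaining chains.} By (\ref{cover}), $J_0$ is nonempty. We run the fusion scheme for a surjection $h:\omega\to J_0$ as part of a strategy for player I in the P-point game, much as in fusion arguments for Grigorieff forcing \cite{G}. Along the way we enlarge a finite partial function $k$, initially empty, and maintain the following:
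\begin{itemize}
\item[($**$)] for each $i\in\dom(k)$, the $i$th coordinates of the entries in the list are pairwise close and have the same truncation at $k(i)$.
\end{itemize}

At the start of round $m$, player I plays the set $A_m$ of those $i>m$ for which the states $v^\sigma_i$ $(\sigma\in{}^m2)$ are pairwise close and have the same truncation at $m+1$. The $\bv^\sigma$ cohere and have the same height, so $A_m\in F$. When II answers with $a_m$, put $k(i)=m+1$ for each $i\in a_m$ not yet in $\dom(k)$. This preserves ($**$).

The move at an entry $\bv$ is made as follows. By Step 2 and ($*$), we may extend the condition so that it contains profiles $\bw,\bw'\sqsupseteq\bv$ which it forces to split $h(m)$, and such that for each $i\in\dom(k)$ we have $w_i\sqsubseteq_{k(i)}w'_i$, and both of these states have weight $i+1$ from $\hgt(\bv)$ on. Put $\bw$ and $\bw'$ in place of $\bv$. By ($**$), every entry $\bz$ now satisfies $z_i\sqsubseteq_{k(i)}w'_i$ for all $i\in\dom(k)$. Extend each entry $\bz$ to a top profile by Lemma \ref{adjoin}(3), and then, for $i\in\dom(k)$, replace the $i$th coordinate of this extension with
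$$z_i\oplus_{k(i)}w'_i,\quad\text{padded to the top height.}$$
The resulting profile extends $\bz$, and may be adjoined to the condition by Lemma \ref{adjoin}(1). For $i\in\dom(k)$, the new $i$th coordinates all have the same truncation at $k(i)$, and they all have weight $i+1$ from $\hgt(\bv)$ on. So ($**$) holds again.

Making all choices according to a fixed well-ordering, we have described a strategy for I. It is not a winning strategy. Consider a play according to it which II wins, and let $k$ now denote the union of the finite functions built during that play. Then $\dom(k)=\bigcup_ma_m\in F$, and $k$ takes each value only finitely often. By ($**$), for each $i\in\dom(k)$ the limits $v^f_i$ $(f\in{}^\omega2)$ are pairwise close and have the same truncation at $k(i)-1$. Hence the $\bv^f$ cohere with each other.

We thus obtain a condition of $\PP$ forcing both that (\ref{cover}) holds for an unbounded $X$ and that there is a splitting system for $J_0$ among the extensions of $\bv^*$. This contradicts Lemma \ref{split}.
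\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Force first with $\Col(\omega_1,{<}\theta)$. In the extension $\theta=\omega_2$ and $\GCH$ holds, so $\kappa=\kappa^{<\kappa}>2^\omega$ and P-points exist. By Lemma \ref{prep}, $\Add(\kappa,1)$ forces $(\dagger)_\kappa$ over this model. Now force with $\PP$. As $\PP$ has size $\kappa$ and adds no shorter sequences of ordinals, it preserves cofinalities and $\GCH$. Lemmas \ref{negative} and \ref{positive} give the two relations.
\end{proof}

\begin{corollary}
The theory
$$\ZFC+\GCH+\omega_2\to_{wc}(\omega_2)^2_\omega+\omega_2\not\to_{hc}(\omega_2)^2_\omega$$
is equiconsistent with the existence of a weakly compact cardinal.
\end{corollary}

\begin{proof}
A weakly compact cardinal remains so in $\mathrm{L}$, where Theorem \ref{main} applies. Conversely, $\omega_2\to_{wc}(\omega_2)^2_\omega$ implies that $\square(\omega_2)$ fails, and hence that $\omega_2$ is weakly compact in $\mathrm{L}$; see \cite{B} and \cite[Section 3]{LH}.
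\end{proof}

Theorem \ref{zfc} holds for any infinite number of colors, whereas we have proved Theorem \ref{main} only for countably many. The restriction enters through Lemma \ref{follow}(2). Each application of it costs two layers, a loss which can be absorbed indefinitely only because $F$ is not countably complete. The first case left open is the following.

\begin{question}
Is it consistent with $\GCH$ that $\omega_3\to_{wc}(\omega_3)^2_{\omega_1}$ while $\omega_3\not\to_{hc}(\omega_3)^2_{\omega_1}$?
\end{question}

\end{document}
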